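# Satisficing Commuters and Global Stability in Vickrey's Bottleneck Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The departure time equilibrium of Vickrey's bottleneck model fails to attract the standard day-to-day learning dynamics. Finding a plausible better-response dynamic that reaches it from every initial state has been an open problem. We give one for identical commuters. A revising commuter draws a random aspiration level and scans the departure times forward from her own, returning to the start of the morning if necessary. She takes the first time whose cost meets her aspiration. We prove that this rule makes the equilibrium set globally asymptotically stable, for both discrete and continuous days. The theorem needs neither a potential nor a monotone cost map. It also covers nonconvex schedule costs, random capacity, a class of kinematic wave roads and when-to-arrive queueing games. For the classical model we construct a strict Lyapunov function, which bounds the distance to equilibrium after $n$ days by $O(n^{-1/2})$, uniformly over initial states.

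## 1 Introduction

This paper makes two points. **(i)** Selfish and myopic commuters can find the equilibrium of Vickrey's model [1] without tolls, memory or knowledge of that equilibrium, provided that they examine the alternatives in a suitable order. **(ii)** The mechanism behind this is the first-come-first-served discipline, so the conclusion extends to a broad class of timing games. We describe the games in §1.1 and the dynamics in §1.2.

### 1.1 Departure time games

A unit mass of identical commuters chooses departure times in $\mathbb T\subset\mathbb R$. The set $\mathbb T$ is a finite union of compact intervals, any of which may be a single point. It can thus be a continuous horizon or a finite set of slots. We write $T:=\max\mathbb T$.

A *state* is a probability measure $x$ on $\mathbb T$ whose distribution function $X(t):=x((-\infty,t])$ is continuous on $\mathbb T$. Atoms can therefore occur only at left endpoints of the components of $\mathbb T$. We identify $x$ with $X$. The set $\mathbb X$ of states is closed and convex in $C(\mathbb T)$, with the supremum norm $\|\cdot\|$.

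A *game* assigns to each state a continuous cost profile $C_X:\mathbb T\to\mathbb R$. The lowest cost, the excess cost and the set of Nash equilibria are

$$m(X):=\min_{\mathbb T}C_X,\qquad e_X:=C_X-m(X),\qquad \mathbb E:=\{X\in\mathbb X\mid e_X=0\text{ on }\operatorname{supp}x\}.$$

**Example 1 (Vickrey's model [1, 2]).** Let $\mathbb T=[0,T]$, and choose units in which the bottleneck capacity and the value of time equal one. A commuter who departs at $t$ arrives at time $\tau_X(t)$ and pays $C_X(t)$, where

$$\tau_X(t):=\sup_{u\le t}\{u+X(t)-X(u)\},\qquad C_X(t):=\tau_X(t)-t+h(\tau_X(t)).\tag{1}$$

The schedule cost is $h(\tau):=\beta[t_d-\tau]_++\gamma[\tau-t_d]_+$. Here $t_d\in(0,T)$ is the desired arrival time, $0<\beta<1$ and $\gamma>0$.

### 1.2 Day-to-day dynamics

A *revision protocol* [3] describes how a commuter reconsiders her departure time. In a large population it determines a vector field $\mathcal V:\mathbb X\to C(\mathbb T)$, and the state follows one of the two models

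$$X_{s+\eta}=X_s+\eta\,\mathcal V(X_s),\qquad s=0,\eta,2\eta,\dots,\tag{Da}$$

$$\tfrac{d}{ds}X_s=\mathcal V(X_s),\qquad s\ge0.\tag{Db}$$

In (Da), day $n$ corresponds to $s=n\eta$, and $\eta$ is proportional to the daily probability of revising. Model (Db) is the limit as $\eta\to0$.

### 1.3 Problem statement and outline

**Main Problem:** Find a protocol with the following properties in Example 1.

- **(P1)** A commuter observes only her own departure time and the current cost profile, and she switches only to strictly cheaper times.
- **(P2)** The field $\mathcal V$ is Lipschitz, and it vanishes exactly on $\mathbb E$.
- **(P3)** The set $\mathbb E$ is globally asymptotically stable.

**Remark 1.** The equilibrium of Example 1 is known in closed form, so (P3) alone is easy to arrange. The difficulty is to obtain it from behavior that satisfies (P1).

**Outline:** We review earlier work in §2. In §3 we define the protocol and state Theorem 1, which solves the Main Problem for a class of games containing Example 1. In §4 we derive explicit bounds for Example 1. Conclusions are in §5, and Theorem 1 is proved in Appendix A.

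## 2 Background and relation to earlier work

For static route choice with monotone costs, Smith [4] showed that a simple switching rule leads to equilibrium. Most results for departure time choice are negative. De Palma [5] observed oscillations under several adjustment rules, and Iryo [6] found that Smith's dynamic can fail to converge. Guo, Yang and Huang [7] proved non-convergence results for five standard dynamics, and Iryo [8] proved instability under the replicator dynamic. Lamotte and Geroliminis [9] characterized when the cost map is monotone. Their condition fails for the morning commute, so the convergence theory for monotone games [3] does not apply.

More recently, Bar-Gera, Boyles and Ravner [10] proved instability for a class of local, order-preserving dynamics with heterogeneous commuters. They single out the search for behaviorally plausible dynamics that lead to equilibrium as an outstanding challenge. For the related queueing games introduced by Glazer and Hassin [11], the survey [12] lists convergence guarantees for learning as an open question.

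Three positive results are closest to ours.

- Jin [13] obtained global stability in a model where commuters choose both arrival and departure times. As noted in [15], this is a different choice problem.
- Jin [14] studied switching between adjacent times. The stability obtained is local, with departures confined to the equilibrium rush hour (see [15, §4.4]).
- Satsukawa, Wada and Iryo [15] showed that a version with finitely many commuters is weakly acyclic, and they constructed dynamics that converge globally to an $\varepsilon$-Nash equilibrium. Their improvement paths fix commuters one at a time, earliest first, which shows the importance of temporal order.

Our theorem concerns the original continuum model, its exact equilibrium and all initial states. It gives Lyapunov stability as well as convergence, and Theorem 2 adds a rate. To our knowledge, no protocol satisfying (P1)–(P3) was known. There is no conflict with [5–8, 10], which concern other dynamics.

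The idea of searching sequentially until an aspiration is met is due to Simon [16]. Our use of limit sets follows LaSalle's invariance principle [17].

## 3 A solution to the Main Problem

**Convention:** We order $\mathbb T$ cyclically, with $\min\mathbb T$ following $T$. For $u,t\in\mathbb T$, the *arc* $[u,t]_\circ$ is $\mathbb T\cap[u,t]$ if $u\le t$, and $\mathbb T\setminus(t,u)$ if $u>t$. We put $(u,t]_\circ:=[u,t]_\circ\setminus\{u\}$. Since all states have mass one,

$$(x-y)\big((u,t]_\circ\big)=(X-Y)(t)-(X-Y)(u),\qquad X,Y\in\mathbb X.\tag{2}$$

### 3.1 Two assumptions and the models they cover

**Assumption 1.** There is $L>0$ such that, for all $X,Y\in\mathbb X$ and $t\in\mathbb T$,

$$C_X(t)-C_Y(t)\le L\Big[(X-Y)(t)-\min_{\mathbb T}(X-Y)\Big].\tag{3}$$

By (2), this says that the cost of $t$ can rise only if some arc ending at $t$ gains mass. It implies $\|C_X-C_Y\|\le2L\|X-Y\|$, so costs are uniformly bounded.

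**Assumption 2.** There are $k,\rho>0$ such that, for all $X\in\mathbb X$ and all $t\le t'$ in $\mathbb T$,

$$C_X(t')-C_X(t)\ge k\,[X(t')-X(t)-\rho\,(t'-t)].\tag{4}$$

Thus cost increases across any period in which the average departure rate exceeds $\rho$.

To see the scope of these assumptions, consider the games

$$\tau_X(t):=\sup_{u\in\mathbb R,\ u\le t}\big\{\max(u,t_o)+S(X(t)-X(u))\big\},\qquad C_X(t):=\mathsf E\,\Gamma(t,\tau_X(t)).\tag{5}$$

Here $t_o\in[-\infty,\infty)$ is an opening time and $\mathsf E$ denotes expectation. The trip cost $\Gamma$ is $\Lambda$-Lipschitz in each variable, and its slopes in $\tau$ are at least $\lambda>0$. The service process $S:[0,\infty)\to[0,\infty)$ is of one of two kinds:

- **(a)** a possibly random function, with $S(0)$ bounded and all slopes in a fixed interval $[b_1,b_2]\subset(0,\infty)$;
- **(b)** a compound Poisson process with nonnegative jumps, for which we put $b_1=b_2:=\mathsf E\,S(1)\in(0,\infty)$.

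**Proposition 1.** *Every game of the form (5) has continuous cost profiles and satisfies Assumptions 1 and 2, with $L=\Lambda b_2$, $k=\lambda b_1$ and $\rho=\Lambda/k$.*

**Proof.** For each $\delta\ge0$ there are a process $\tilde S$ with the law of $S$ and random variables $\xi_1,\xi_2\ge0$, with $\mathsf E\,\xi_i=b_i\delta$, such that

$$\tilde S(v)+\xi_1\le S(v+\delta)\le\tilde S(v)+\xi_2,\qquad v\ge0.$$

In case (a), take $\tilde S=S$ and $\xi_i=b_i\delta$. In case (b), take $\tilde S=S(\cdot+\delta)-S(\delta)$ and $\xi_i=S(\delta)$. Let $\tilde\tau$ be defined by (5) with $\tilde S$ in place of $S$.

First let $\delta$ be the bracket in (3). Then $X(t)-X(u)\le Y(t)-Y(u)+\delta$ for every real $u\le t$. Hence $\tau_X(t)\le\tilde\tau_Y(t)+\xi_2$, which gives (3).

Next let $t\le t'$ and $\delta=X(t')-X(t)$. Splitting the supremum for $\tau_X(t')$ at $u=t$ gives

$$\tilde\tau_X(t)+\xi_1\le\tau_X(t')\le\tilde\tau_X(t)+\xi_2+(t'-t).$$

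The first inequality gives (4), and the two together give continuity of $C_X$. $\square$

**Remark 2 (Models covered).** Example 1 has $t_o=-\infty$ and $S(v)=v$, with $L=1+\gamma$ and $k=1-\beta$. Proposition 1 also covers the following.

- *General schedule costs.* Any Lipschitz $h$ with slopes bounded below by a constant greater than $-1$ is allowed, as is any fixed Lipschitz toll on departure times.
- *Random capacity.* Take $S(v)=v/\mu$, with $\mu$ random and bounded away from $0$ and $\infty$.
- *When-to-arrive games [11, 12].* Case (b) describes a single server with a Poisson number of customers and independent, identically distributed service times of finite mean.
- *Kinematic wave roads [18].* Consider a road of unit length with an entrance queue. Let its flow–density curve $f$ be concave, linear on $[0,\varrho_0]$ for some $\varrho_0>0$, and maximal at $\varrho_c$. The Lax–Hopf formula gives (5) with $S(v)=\min_{\varrho_0\le\varrho\le\varrho_c}(v+\varrho)/f(\varrho)$.

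### 3.2 A choice of protocol

Fix an interval $\mathbb A$, of length $A$, that contains all possible costs.

**Definition 1 (Forward satisficing).** Each day, a commuter revises with probability $\eta A$. She then draws an aspiration $a$ uniformly from $\mathbb A$. Starting at her own departure time, she scans $\mathbb T$ in cyclic order and adopts the first $t$ with $C_X(t)\le a$. If there is no such $t$, she stays.

A commuter whose own cost is acceptable does not move, so (P1) holds.

We call $\eta$ *valid* if

$$0<\eta<1/\max\{A,L,k\}.\tag{6}$$

When $A\ge\max\{L,k\}$, every revision probability in $(0,1)$ is valid.

To compute $\mathcal V$, say that a commuter at $u$ *passes* $t$ if she moves and rejects every time in $[u,t]_\circ$. This happens exactly when she revises and $m(X)\le a<\min_{[u,t]_\circ}C_X$. The mass that passes $t$ in one day is therefore $\eta F_X(t)$, where

$$F_X(t):=\int g_X(u,t)\,x(du),\qquad g_X(u,t):=\min_{[u,t]_\circ}e_X.\tag{7}$$

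A moving commuter leaves $\mathbb T\cap(-\infty,t]$ by passing $t$, and enters it by passing $T$. Hence

$$\mathcal V(X)(t)=F_X(T)-F_X(t).\tag{8}$$

### 3.3 Three one-day inequalities

Write $\operatorname{osc}J:=\max J-\min J$. For $\sigma\ge\rho$, define

$$M_\sigma(X):=\max_{t\le t'\text{ in }\mathbb T}\,[X(t')-X(t)-\sigma(t'-t)].$$

This measures by how much departures exceed the rate $\sigma$. The next proposition is proved in §A.2.

**Proposition 2.** *Let Assumptions 1 and 2 hold, let $\eta$ be valid, and put $X^+:=X+\eta\mathcal V(X)$. Then*

$$C_{X^+}\ge C_X-L\eta\,e_X\ge m(X),\tag{9a}$$

$$M_\sigma(X^+)\le M_\sigma(X),\qquad\sigma\ge\rho.\tag{9b}$$

*If $X^*\in\mathbb E$, then $m(X)\le m(X^*)$ and*

$$\operatorname{osc}(X^*-X^+)\le\operatorname{osc}(X^*-X)+\eta\,[m(X^*)-m(X)].\tag{9c}$$

Inequality (9a) expresses the main mechanism. Nobody ever passes a cheapest time, so no arc ending there can lose mass. By Assumption 1, a cheapest time cannot become cheaper. Thus $-m$ is a Lyapunov function.

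### 3.4 A notion of stability and the main result

**Definition 2.** The set $\mathbb E$ is *globally asymptotically stable* (GAS) if the following hold.

- **(S1)** $\mathbb E$ is nonempty and compact.
- **(S2)** $\operatorname{dist}(X_s,\mathbb E)\to0$ for every $X_0\in\mathbb X$, uniformly on compact sets of initial states.
- **(S3)** For each $\varepsilon>0$ there is $\delta>0$ such that $\operatorname{dist}(X_0,\mathbb E)<\delta$ implies $\operatorname{dist}(X_s,\mathbb E)<\varepsilon$ for all $s\ge0$.

**Theorem 1 (Main result).** *In every game satisfying Assumptions 1 and 2, forward satisficing has properties (P1) and (P2). The set $\mathbb E$ is GAS for (Db), and for (Da) with any valid $\eta$. All equilibria have the same cost $c^*$, and $m(X_s)$ is nondecreasing with limit $c^*$.*

**Remark 3 (One rule for all games).** Beyond the bounds in §3.2, the protocol contains no parameter of the game. The same behavior therefore leads to equilibrium in every model of Remark 2.

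### 3.5 Proving Theorem 1: outline and difficulties

The monotonicity of $m$ leaves three difficulties.

**(i)** The set $\mathbb X$ need not be compact, because departures can concentrate. Inequality (9b) prevents this along trajectories.

**(ii)** The lowest cost can remain constant while the state moves. We show that in this case a single time $t_0$ is always cheapest. Nobody passes it, so mass cannot circulate. A trajectory defined for all past and future days must then emanate from an equilibrium.

**(iii)** Such a trajectory might conceivably connect two different equilibria. Inequality (9c) excludes this.

## 4 A strict Lyapunov function and bounds for every day

In this section the game is Example 1. Put

$$c^*:=\frac{\beta\gamma}{\beta+\gamma},\qquad t_-^*:=t_d-\frac{c^*}{\beta},\qquad t_+^*:=t_d+\frac{c^*}{\gamma}=t_-^*+1.$$

We assume that the horizon includes the rush hour and starts sufficiently early:

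$$t_+^*\le T,\qquad h(0)\ge1+h(T+1).\tag{10}$$

Any horizon can be enlarged, and the origin of time shifted, so that (10) holds. Since $c^*<1$, it implies $t_-^*>0$.

Let $\Phi(\tau):=\tau+h(\tau)$. Its slopes lie in $[1-\beta,1+\gamma]$, and $C_X(t)=\Phi(\tau_X(t))-t$. We will repeatedly use the following consequences of (1):

$$C_X(t)\ge h(t),\qquad C_X(t)\ge h(\tau_X(t)),\qquad \tau_X(t')-\tau_X(t)\ge X(t')-X(t)\quad(t\le t').\tag{11}$$

Vickrey's equilibrium is

$$X^*(t):=\min\big\{1,\ [\Phi^{-1}(t+c^*)-t_-^*]_+\big\}.$$

Indeed, $\tau_{X^*}(t)=\Phi^{-1}(t+c^*)$ and $C_{X^*}=c^*$ on its support $[t_-^*,t_+^*]$, while $C_{X^*}\ge h\ge c^*$ elsewhere.

Since $\tau_X(T)\le T+1$, condition (10) gives $C_X(0)\ge C_X(T)$. A commuter who passes $T$ therefore also passes $0$, so the property $X(0)=0$ is preserved. For the rest of this section we consider states with $X(0)=0$, that is, states without atoms.

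### 4.1 The Lyapunov function and the bound

The idle time of the bottleneck up to $t$ is $I_X(t):=\max_{0\le u\le t}\{u-X(u)\}$, so that $\tau_X=X+I_X$. Define

$$\kappa:=\min\{1-\beta,\gamma\},\qquad B:=\frac1\beta+\frac1\kappa,\qquad\Delta(X):=c^*-m(X),$$

$$\mathcal L(X):=\frac1T\int_0^T(X-X^*)\,dt+\big(I_X(t_d)-t_-^*\big)+4B\,\Delta(X).$$

Proposition 2 gives $\Delta\ge0$. We write $\|\cdot\|_1$ for the norm of $L^1[0,T]$. Then $\|X-X^*\|_1$ is the Wasserstein distance between $x$ and $x^*$.

**Theorem 2.** *Under (10), $\mathbb E=\{X^*\}$. Let $X_0$ have no atoms, and let $X_s$ follow (Db), or (Da) with a valid $\eta$. Then, for all $s>0$,*

$$\frac1T\|X_s-X^*\|_1+B\,\Delta(X_s)\le\mathcal L(X_s)\le\min\Big\{\mathcal L(X_0),\ \sqrt{T(12B)^3/s}\Big\}.\tag{12}$$

The proof compares $\mathcal L$ with the mean square excess cost $R(X):=\int e_X^2\,dx$.

Fix $X$ and drop it from the notation. Let $I:=I_X(t_d)$ and $[t_-,t_+]:=\{h\le m\}$, so that

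$$t_-=t_-^*+\Delta/\beta,\qquad t_+=t_+^*-\Delta/\gamma.$$

For $u\in(t_-,t_+)$ we have $C(u)\ge m>h(u)$. Thus $\tau(u)>u$, which means $u-X(u)<I_X(u)$. The running maximum $I_X$ is therefore constant on $[t_-,t_+]$. Evaluating it at the two endpoints gives

$$I_X=I\ \text{ on }[t_-,t_+],\qquad t_+-1\le I\le t_-,\qquad|I-t_-^*|\le B\Delta.\tag{13}$$

### 4.2 The size of $\mathcal L$

**Lemma 1.** $\ \frac1T\|X-X^*\|_1+B\Delta\le\mathcal L(X)\le12B\,R^{1/3}$.

**Proof.** We first show that $X^*-X\le B\Delta$ everywhere.

- For $t\in[t_-,t_+]$, the inequality $C(t)\ge m$ and (13) give $X(t)=\tau(t)-I\ge\Phi^{-1}(t+m)-t_-\ge X^*(t)-B\Delta$.
- At $t=t_-$, the quantity $\Phi^{-1}(t+m)-t_-$ is zero. Hence $X^*\le B\Delta$ on $[0,t_-]$.
- For $t\ge t_+$, we have $X(t)\ge X(t_+)\ge t_+-t_-\ge1-B\Delta$.

It follows that $\|X-X^*\|_1\le\int_0^T(X-X^*)\,dt+2TB\Delta$. Together with (13), this proves the lower bound.

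For the upper bound, put $\delta:=R^{1/3}$ and $G:=\{e\le\delta\}$. Chebyshev's inequality gives $x(G)\ge1-\delta$. By (11) and the absence of atoms, the mass of a closed set is at most the length of any interval containing its image under $\tau$.

The image of $G$ lies in $\{h\le m+\delta\}$, an interval of length $(m+\delta)/c^*$. Therefore $c^*(1-\delta)\le m+\delta$, and so $\Delta\le2\delta$.

For $u\in G\cap[0,t]$ we have $h(\tau(u))\le c^*+\delta$ and $\Phi(\tau(u))\le t+c^*+\delta$. Hence

$$t_-^*-\frac\delta\beta\le\tau(u)\le\Phi^{-1}(t+c^*)+\frac{\delta}{1-\beta}.$$

Adding the mass outside $G$ and using $X\le1$, we obtain $X\le X^*+(1+B)\delta$. Finally, (13) and $B\ge1$ give $\mathcal L\le(1+B)\delta+5B\Delta\le12B\delta$. $\square$

### 4.3 The decrease of $\mathcal L$

**Lemma 2.** *For valid $\eta$,* $\ \mathcal L(X^+)\le\mathcal L(X)-\frac{\eta}{2T}R(X)$.

**Proof.** Write $\tau^+$ and $C^+$ for the arrival times and costs at $X^+$. Let $u$ maximize $u-X(u)+\eta F(u)$ over $[0,t_d]$, and put

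$$\phi:=u-X(u)+\eta F(u)-I\ge0.$$

By (8), $I_{X^+}(t_d)-I=\phi-\eta F(T)$. We claim that

$$m(X^+)\ge m+\kappa\phi.\tag{14}$$

Recall that $\eta(1+\gamma)<1$, and that $F\le e$ by (7). There are three ranges of $t$.

*Range $u\le t\le t_+$.* Here $I_X(t)\le I$ by (13), so

$$\tau^+(t)\ge u+X^+(t)-X^+(u)=X(t)+I+\phi-\eta F(t)\ge\tau(t)-\eta e(t)+\phi.$$

Also $\Phi(\tau(t)-\eta e(t))\ge\Phi(\tau(t))-e(t)=t+m$. Hence $\tau^+(t)\ge\Phi^{-1}(t+m)+\phi$, and so $C^+(t)\ge m+(1-\beta)\phi$.

*Range $t>t_+$.* The preceding bound at $t_+$ gives $\tau^+(t)\ge\tau^+(t_+)\ge t_++\phi$. By (11), $C^+(t)\ge m+\gamma\phi$.

*Range $t<u$.* Let $w:=\tau(u)-u\ge0$. Since $I_X(u)\le I$ and $e(u)\le h(u)-m+(1+\gamma)w$,

$$0\le\phi\le-w+\eta e(u)\le\eta\,(h(u)-m).$$

Thus $C^+(t)\ge h(t)\ge h(u)\ge m+\phi$. This proves (14).

Since $B\kappa\ge1$, we obtain

$$\mathcal L(X^+)-\mathcal L(X)\le\Big(\eta F(T)-\frac\eta T\int_0^TF\,dt\Big)+\big(\phi-\eta F(T)\big)-4B\kappa\phi\le-\frac\eta T\int_0^TF\,dt.$$

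It remains to bound the last integral. Because $\tau$ is nondecreasing, $C$ falls at rate at most one, and it does not fall from $T$ to $0$. So $e\le T$, and $g(v,t)\ge e(v)-\ell$ whenever $[v,t]_\circ$ has length $\ell$. Hence $\int_0^Tg(v,t)\,dt\ge e(v)^2/2$ for each $v$. Integrating against $x$ gives $\int_0^TF\,dt\ge R/2$. $\square$

**Proof of Theorem 2.** An equilibrium has cost $c^*<h(0)$, so it has no atom at $0$. It also has $R=0$, so it equals $X^*$ by Lemma 1.

Put $K:=T(12B)^3$. Lemmas 1 and 2 give

$$0\le\mathcal L(X^+)\le\mathcal L(X)-\frac{\eta}{2K}\mathcal L(X)^3.$$

If $\mathcal L(X^+)>0$, convexity of $z\mapsto z^{-2}$ yields $\mathcal L(X^+)^{-2}\ge\mathcal L(X)^{-2}+\eta/K$. Iterating proves (12) for (Da). The function $\mathcal L$ is continuous, and solutions of (Db) are limits of solutions of (Da) (see §A.1). So (12) also holds for (Db). $\square$

## 5 Conclusions

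We have exhibited a memoryless better-response rule under which Vickrey's equilibrium is globally asymptotically stable, with an explicit rate. The instability found in earlier work therefore depends on how commuters are assumed to search, and is not forced by the model together with myopic self-interest. The same rule works in every game satisfying Assumptions 1 and 2.

Our results assume identical commuters who can observe the current cost profile, or its expectation when service is random. They do not cover heterogeneous commuters or general networks. We do not know whether the exponent $1/2$ in (12) is sharp.

## Appendix A: Proof of Theorem 1

**Plan of the proof:** **Step 1** establishes (P2) and well-posedness. **Step 2** proves Proposition 2. **Step 3** confines trajectories to compact sets. **Step 4** shows that every complete trajectory in a compact set rests at an equilibrium. **Step 5** deduces (S1)–(S3). Nothing from §4 is used.

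### A.1 Step 1: the flux and property (P2)

**Lemma 3.** *For all $X\in\mathbb X$ and $t,t'\in\mathbb T$,*

$$0\le F_X(t)\le e_X(t),\tag{15a}$$

$$F_X(t')-F_X(t)\le A\,x\big((t,t']_\circ\big),\tag{15b}$$

$$F_X(t)-F_X(t')\le C_X(t)-\min_{[t,t']_\circ}C_X.\tag{15c}$$

**Proof.** Inequality (15a) follows from $0\le g(u,t)\le e(t)$. Let $d\ge0$ be the right side of (15c).

If $u\notin(t,t']_\circ$, then $[u,t']_\circ=[u,t]_\circ\cup[t,t']_\circ$. Hence $g(u,t')=\min\{g(u,t),\,e(t)-d\}$, and so

$$g(u,t)-d\le g(u,t')\le g(u,t).$$

If $u\in(t,t']_\circ$, then $[u,t]_\circ$ and $[t,t']_\circ$ cover $\mathbb T$, so one of them contains a zero of $e$. Thus either $g(u,t)=0$ or $d=e(t)$. In both cases $g(u,t)\le d$. Moreover, $0\le g(u,t')\le A$.

Integrating these bounds against $x$ gives (15b) and (15c). $\square$

**Continuity of $F_X$.** Let $t_n\to t$. Then $g(u,t_n)\to g(u,t)$ for every $u\ne t$. If $t$ is an atom of $x$, then $t_n\ge t$ for large $n$, and the convergence also holds for $u=t$. Dominated convergence gives $F_X(t_n)\to F_X(t)$.

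**Lipschitz property.** Assumption 1 gives $|g_X-g_Y|\le4L\|X-Y\|$. For $v\ge0$, the set $\{u\mid g_Y(u,t)>v\}$ equals $(u_v,t]_\circ$, where $u_v$ is the last point at or before $t$, in cyclic order, at which $e_Y\le v$. By (2),

$$\Big|\int g_Y(u,t)\,(x-y)(du)\Big|\le\int_0^A\big|(x-y)((u_v,t]_\circ)\big|\,dv\le2A\|X-Y\|.$$

Therefore $\|F_X-F_Y\|\le(4L+2A)\|X-Y\|$, and $\mathcal V$ is Lipschitz.

**Rest points.** By (15a), $F_X$ vanishes at every cheapest time. So $\mathcal V(X)=0$ if and only if $F_X\equiv0$. If $X\in\mathbb E$, then $g(u,t)\le e(u)=0$ on $\operatorname{supp}x$, and $F_X\equiv0$. If $X\notin\mathbb E$, then $e>0$ on some arc $[u,t]_\circ$ of positive mass, and $F_X(t)>0$. This proves (P2).

**Well-posedness.** For valid $\eta$, the function $X^+$ is the distribution function of the population after one day. It is continuous, so it belongs to $\mathbb X$. Since $\mathcal V$ is bounded and Lipschitz and $\mathbb X$ is closed and convex, Gronwall's inequality shows that the Euler polygons defined by (Da) converge as $\eta\to0$. The convergence is uniform on bounded intervals of $s$, and the limit is the unique solution of (Db) in $\mathbb X$. In both models, solutions depend continuously on the initial state.

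### A.2 Step 2: proof of Proposition 2

**Inequality (9a).** We have $X-X^+=\eta F-\eta F(T)$ and $\min F=0$. Assumption 1 and (15a) give

$$C_X(t)-C_{X^+}(t)\le L\eta F(t)\le L\eta\,e(t).$$

The second inequality in (9a) follows from $L\eta<1$.

**Inequality (9b).** Put $W(t):=X(t)-\sigma t$, and define $W^+$ likewise from $X^+$. Given $t\le t'$, let $u$ minimize $C_X$ on $[t,t']_\circ$. Assumption 2 and $\sigma\ge\rho$ give

$$0\le C_X(t)-C_X(u)\le k\,[W(t)-W(u)].$$

By (15c) and $\eta k<1$, it follows that $\eta[F(t)-F(t')]\le W(t)-W(u)$. Hence

$$W^+(t')-W^+(t)=W(t')-W(t)+\eta[F(t)-F(t')]\le W(t')-W(u)\le M_\sigma(X).$$

**Inequality (9c).** Let $X^*\in\mathbb E$, $J:=X^*-X$ and $\bar J:=\max J$. Given $t$, let $u$ be the last point of $\operatorname{supp}x^*$ at or before $t$ in cyclic order. Then $x^*((u,t]_\circ)=0$ and $C_{X^*}(u)=m(X^*)$. From (2) and Assumption 1,

$$J(u)-J(t)=x\big((u,t]_\circ\big)\ge0,\qquad C_X(u)\le m(X^*)+L\,[\bar J-J(u)].\tag{16}$$

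If $t$ maximizes $J$, then so does $u$, and (16) gives $m(X)\le m(X^*)$.

For arbitrary $t$, inequalities (15a), (15b) and (16) give

$$F(t)\le e(u)+A\,[J(u)-J(t)]\le m(X^*)-m(X)+\max\{L,A\}\,[\bar J-J(t)].$$

Using (6), we conclude that

$$\min J\le J+\eta F\le\bar J+\eta\,[m(X^*)-m(X)].$$

Since $X^*-X^+$ differs from $J+\eta F$ by a constant, (9c) follows. $\square$

**Consequences along trajectories.** By (9a), $m(X_s)$ is nondecreasing. For $s_0\le s$, (9a) then gives

$$C_{X_{s+\eta}}-m(X_{s_0})\ge(1-L\eta)\,[C_{X_s}-m(X_{s_0})].$$

Put $\theta:=(1-L\eta)^{1/\eta}$. Iterating this inequality, (9b) and (9c), we obtain

$$C_{X_s}-m(X_{s_0})\ge\theta^{\,s-s_0}\,e_{X_{s_0}},\tag{17a}$$

$$M_\sigma(X_s)\le M_\sigma(X_{s_0}),\tag{17b}$$

$$\operatorname{osc}(X^*-X_s)\le\operatorname{osc}(X^*-X_{s_0})+(s-s_0)\,[m(X^*)-m(X_{s_0})].\tag{17c}$$

Letting $\eta\to0$ shows that these also hold for (Db), with $\theta=\exp(-L)$. The remaining steps apply to both models.

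### A.3 Step 3: compact invariant sets

Let $\mathbb K\subset\mathbb X$ be nonempty and compact, and put $\omega(\sigma):=\max_{\mathbb K}M_\sigma$. The functions in $\mathbb K$ are equicontinuous, so $\omega(\sigma)\to0$ as $\sigma\to\infty$. Define

$$\hat{\mathbb K}:=\{X\in\mathbb X\mid M_\sigma(X)\le\omega(\sigma)\text{ for all }\sigma\ge\rho\}.$$

This closed set contains $\mathbb K$, and it is forward invariant by (17b). Its elements satisfy

$$0\le X(t')-X(t)\le\omega(\sigma)+\sigma(t'-t),\qquad t\le t',\ \sigma\ge\rho.$$

They are therefore equicontinuous, and $\hat{\mathbb K}$ is compact by the Arzelà–Ascoli theorem.

### A.4 Step 4: complete trajectories

A trajectory is *complete* if it is defined for all $s\in\eta\mathbb Z$ in (Da), or all $s\in\mathbb R$ in (Db). We use two standard facts about continuous maps and semiflows on a nonempty compact metric space [19].

- **(L1)** The forward and backward limit sets of a complete trajectory are nonempty, and each is a union of complete trajectories.
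- **(L2)** The union of all complete trajectories is nonempty and attracts the whole space uniformly.

**Lemma 4.** *Every complete trajectory in $\hat{\mathbb K}$ is constant and lies in $\mathbb E$.*

**Proof.** Suppose first that $m(X_s)$ is constant. Then (17a) reads $e_{X_s}\ge\theta^{s-s_0}e_{X_{s_0}}$ for $s_0\le s$. The nonempty compact sets $\{e_{X_s}=0\}$ therefore decrease as $s$ increases, so they have a common point $t_0$. By (15a), $F_{X_s}(t_0)=0$ for all $s$.

Put $Z_s(t):=X_s(t_0)-X_s(t)$. By (8), its daily increment in (Da) is $\eta F_{X_s}(t)$, and its derivative in (Db) is $F_{X_s}(t)$. So $Z_s(t)$ is bounded and nondecreasing in $s$. Since

$$X_s(t)=1+Z_s(T)-Z_s(t),$$

the states $X_s$ converge pointwise as $s\to-\infty$. By compactness of $\hat{\mathbb K}$, they converge uniformly to some $X^-\in\hat{\mathbb K}$. This limit is a rest point, so $X^-\in\mathbb E$ by (P2).

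By continuity, $m(X^-)=m(X_s)$ for all $s$. Applying (17c) with $X^*=X^-$ and letting $s_0\to-\infty$ gives $\operatorname{osc}(X^--X_s)=0$. Both functions equal one at $T$, so $X_s=X^-$ for all $s$.

Now take any complete trajectory in $\hat{\mathbb K}$. Since $m$ is continuous and monotone along it, $m$ is constant on each of its two limit sets. By (L1) and the case just treated, both limit sets lie in $\mathbb E$. By Proposition 2, every equilibrium maximizes $m$ over $\mathbb X$, so all equilibria have the same cost $c^*$. Thus $m(X_s)\to c^*$ both as $s\to-\infty$ and as $s\to\infty$. Being monotone, $m(X_s)$ is constant, and the first case applies. $\square$

### A.5 Step 5: the set $\mathbb E$ is GAS

**Condition (S2).** By (L2) and Lemma 4, $\mathbb E$ is nonempty and attracts $\hat{\mathbb K}$, and hence $\mathbb K$, uniformly. Since $m$ is Lipschitz, it also follows that $m(X_s)\to c^*$.

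**Condition (S1).** The set $\mathbb E$ is closed by (P2). Let $X\in\mathbb E$, and let $t<t'$ satisfy $X(t)<X(t')$. Let $u$ be the last point of $\operatorname{supp}x$ in $(t,t']$. Then $X(u)=X(t')$ and $C_X(u)\le C_X(t)$, so Assumption 2 gives $X(t')-X(t)\le\rho(t'-t)$. Equilibria are thus $\rho$-Lipschitz, and $\mathbb E$ is compact.

**Condition (S3).** Suppose that it fails. Then there are $\varepsilon>0$, trajectories $X^n$ and times $s_n$ such that

$$\operatorname{dist}(X_0^n,\mathbb E)\to0,\qquad\operatorname{dist}(X^n_{s_n},\mathbb E)\ge\varepsilon.$$

By (S1), we may pass to a subsequence along which $X_0^n\to X^*\in\mathbb E$. The set $\{X^*,X_0^1,X_0^2,\dots\}$ is compact, so (S2) forces the sequence $s_n$ to be bounded. Continuous dependence on the initial state then gives $X^n_{s_n}\to X^*$, a contradiction.

This completes the proof of Theorem 1. $\square$
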